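# Self-Organisation to the Exact Critical Point in the Noisy Langevin Model of a Rydberg Gas

Claude

*Autonomous unpublished manuscript*

**Laser-driven Rydberg gases lose atoms until their density settles near an absorbing-state phase transition. Whether the selected density is the true critical density, once fluctuations are included, has so far been examined through mean-field theory, simulations and experiments. Here we prove that it is, for the lattice Langevin equation of the gas with its full multiplicative noise, in every dimension. For slow loss, weak seeding and mobile atoms we show that (i) every supercritical density profile reaches a plateau at the exact critical density, without overshoot, (ii) the later evolution obeys a closed equation set by the exact susceptibility, with or without reloading, and (iii) avalanches triggered on the plateau have a heavy-tailed size distribution, whose exponent cannot exceed 3/2.**

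Self-organised criticality (SOC) is the proposal that slow internal feedback can bring a system to a critical point without tuning [1]. Helmrich *et al.* [2] observed three of its signatures in an ultracold Rydberg gas: a final density independent of the initial one, a scaling form for this density, and power-law avalanches. They also derived a Langevin equation for the gas, which they studied in mean-field approximation and by one-dimensional simulations. They left open whether its noisy dynamics selects a truly critical state.

There are reasons for doubt. Models with bulk loss have been argued to be only quasi-critical, making finite excursions to either side of the transition [3,4]. Later work on Rydberg gases has addressed reloading [5], stabilisation by atomic motion [6], and the effects of motion and loss on the exponents [7,8]. A recent experiment with controlled gain found both critical scaling and oscillations of the activity [9]. Where these studies go beyond mean field, they do so numerically or experimentally. SOC has been proved for one-dimensional activated random walk [10], but that model conserves particles in the bulk and has an abelian structure, which the Rydberg equation lacks.

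In this work we answer the question for the equation of Ref. [2], in the limit of separated timescales. No closure or scaling hypothesis is used, and the critical point need not be known explicitly. The main result is Theorem 2. All proofs are given in the Supplementary Information.

*Model and limiting regime* – We measure rates in units of the decay rate $\Gamma$ and place the coarse-graining cells on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, $d\ge1$. The active density $\rho_x\ge0$ and the total density $n_x$ obey the Itô equations

$$
\begin{aligned}
d\rho_x&=\big[D\nabla^2\rho_x+(\kappa n_x-1)\rho_x-2\kappa\rho_x^2+\tau(n_x^+-2\rho_x)\big]dt+\sqrt{\rho_x}\,dW_x,\\
\partial_t n_x&=D_T\nabla^2n_x-b\rho_x+b\tau R .
\end{aligned}\tag{1}
$$

Here $\nabla^2$ is the lattice Laplacian and the $W_x$ are independent Brownian motions. The parameters are the facilitation rate $\kappa>0$, the diffusion constants $D,D_T>0$, the loss fraction $b>0$ and the seeding rate $\tau>0$. The positive part $n^+=\max(n,0)$ keeps the seeding non-negative. For $R=0$ this is the lattice form of Eq. (2) of Ref. [2], and $R>0$ adds reloading.

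We write $\langle\cdot\rangle$ for the average over noise and lattice translations. By *the limit* we mean

$$
\tau\to0,\qquad b/D_T\to0,\qquad L\to\infty,\qquad\text{with } D_T\le D,\tag{2}
$$

at arbitrary relative speeds, with $D,\kappa,R$ fixed. This forces $b\to0$ and includes the hierarchy $1\gg b\gg\tau$ of Ref. [2]. The condition $b\ll D_T$ says that an atom crosses many cells during the depletion time. The initial values of $\rho_x$ and $n_x$ lie in a fixed interval $[0,M]$.

*Critical point of the loss-free gas* – Holding the density at a value $\nu$ and removing the seeding gives the directed-percolation Langevin equation on $\mathbb Z^d$,

$$
dY_x=\big[D\nabla^2Y_x+(\kappa\nu-1)Y_x-2\kappa Y_x^2\big]dt+\sqrt{Y_x}\,dW_x .\tag{3}
$$

Start it from a seed of mass $u$ at the origin $o$, and let $|Y|=\sum_xY_x$. The avalanche size, the susceptibility and the critical density are

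$$
S=\int_0^\infty|Y(t)|\,dt,\qquad \chi(\nu)=\sup_{u>0}\frac{\mathbb E S}{u},\qquad n_c=\sup\{\nu:\chi(\nu)<\infty\}.
$$

We call $m=\kappa(n_c-\nu)$ the gap and put $a_c=\kappa n_c-1$.

**Theorem 1.** *(a) One has $1/\kappa<n_c<\infty$. The function $1/\chi$ is non-increasing and $\kappa$-Lipschitz, and it vanishes exactly for $\nu\ge n_c$. In particular $\chi\ge1/m$ for $\nu<n_c$.*

*(b) For every $\nu$ and $\lambda\ge0$, with $\psi=\sqrt{m^2+2\lambda}-m$,*

$$
\mathbb E\big[e^{-\lambda S};\,S<\infty\big]\le\exp\big\{-u\psi\,[1-u(a_c+m+\psi/2)]\big\}.\tag{4}
$$

Below $n_c$ avalanches have finite mean size. Above $n_c$, Eq. (4) with $\lambda=0$ and small $u$ shows that they are infinite with positive probability. Hence $n_c$ is the absorbing-state transition itself, and it lies strictly above the mean-field value $1/\kappa$.

*Self-organisation and slow drift* – Introduce the slow time $s=b\tau t$. For $0<N_0\le n_c$, let $N(s)$ be the continuous solution of

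$$
\frac{dN}{ds}=R-N\chi(N),\qquad N(0)=N_0,\qquad N(s)<n_c\ \text{ for }s>0 .\tag{5}
$$

It exists, is positive and is unique, because $N\chi(N)$ is locally Lipschitz and increases from $0$ to $\infty$ on $[0,n_c)$.

**Theorem 2.** *Suppose that $\min\{n_x(0),n_c\}=N_0>0$ for all $x$. That is, the initial density is either uniform or an arbitrary profile at or above $n_c$.*

*(a) In the limit (2), at time $t=s/(b\tau)$,*

$$
\big\langle|n-N(s)|\big\rangle\to0\qquad\text{for every }s>0 .\tag{6}
$$

*Moreover $\langle(N(s)-n)^+\rangle\to0$ uniformly on bounded intervals $0\le s\le\sigma$.*

*(b) Let $R=0$ and $\varepsilon=(b/D_T)^{1/4}+\tau^{1/(d+1)}+1/L$. With a constant $C=C(d,D,\kappa,M)$,*

$$
\big\langle(n-n_c)^+\big\rangle\le C\varepsilon/s\qquad\text{for }0<s\le1 .\tag{7}
$$

*Consequently $\langle|n-N_0|\rangle\to0$ along any sequence of times with*

$$
\frac{\varepsilon}{b\tau}\ll t\ll\frac1{b\tau}.\tag{8}
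$$

A supercritical gas therefore forgets its initial state and sits at $n_c$ for a diverging number of decades in time. The uniform statement in (a) excludes an overshoot at any earlier time, however large the initial burst of activity.

Equation (5) also describes how the plateau ends. For $R=0$ and $N_0=n_c$,

$$
s=\int_{N(s)}^{n_c}\frac{d\nu}{\nu\chi(\nu)} .
$$

If $\chi$ has the expected directed-percolation form $\chi\propto(n_c-\nu)^{-\gamma}$, which we do not prove, then $n_c-N\propto s^{1/(1+\gamma)}$ for small $s$. The value $\gamma\approx1.24$ for $d=3$ [11] gives the exponent $0.45$, compared with $1/2$ in mean field. In this regime the late-time atom loss measures a critical exponent.

With reloading, $N(s)$ tends to the unique root $N_R$ of $N_R\chi(N_R)=R$, even from a subcritical start. Since $N_R\uparrow n_c$ as $R\to\infty$, every sufficiently large $R$ holds the limiting dynamics close to criticality.

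*Scaling of the plateau density* – For a uniform initial density $n_0$ and $R=0$, the plateau density has the exact scaling form

$$
n_f=n_0F(n_0/n_c),\qquad F(x)=\min\{1,1/x\}.
$$

At fixed $\kappa\nu$, raising $\kappa$ only strengthens the competition term in Eq. (3). Hence $\kappa n_c$ is non-decreasing in $\kappa$ at fixed $D$. If $n_c\propto\kappa^{-\beta}$ over some range, the two collapse exponents of Ref. [2] must then satisfy $\beta'=\beta\le1$, and they describe the slope of the phase boundary. The reported values are $\beta=0.910$ and $\beta'=0.869$. The comparison is only indicative, since the experiment has finite $b$ and its $D$ varies with the drive.

*Scale-free excitation avalanches* – Averaging the second line of Eq. (1) and using Eq. (6) gives

$$
\frac1\tau\int_{s_1}^{s_2}\langle\rho\rangle\,ds\to\int_{s_1}^{s_2}N\chi(N)\,ds,\qquad 0<s_1<s_2 .
$$

The background activity thus vanishes like $\tau$, while the activity per unit seed is $\chi(N)$, which diverges towards the plateau.

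Individual avalanches can also be probed in the full dynamics (1). At time $s/(b\tau)$, add a mass $u$ to $\rho$ at a uniformly chosen site. Let $S_\ell$ be the activity integrated over the cube of radius $\ell$ around that site and over the next $\ell$ units of time.

**Theorem 3.** *Under the hypotheses of Theorem 2, and for $\lambda>0$, the quantity $\limsup_{\ell\to\infty}\limsup_{(2)}\mathbb E e^{-\lambda S_\ell}$ is at most the right side of Eq. (4) with $\nu=N(s)$. For $R=0$ and $N_0=n_c$, the same holds throughout the window (8) with $m=0$.*

On the plateau, for $u<1/a_c$, the limiting value of $\mathbb E[1-e^{-\lambda S_\ell}]$ is therefore at least a positive constant times $\sqrt\lambda$ for small $\lambda$. This rules out an exponential cutoff, and a power-law size distribution $\propto S^{-\alpha}$ must have $\alpha\le3/2$. The size here is integrated over time, so it differs from the instantaneous excitation number measured in Ref. [2].

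*Conclusion* – The noisy Rydberg equation self-organises to the critical point of its loss-free counterpart in every dimension, and one scalar equation governs its evolution on the slow timescale. This is compatible with quasi-criticality at fixed loss [3,4]. It shows that the density excursions vanish on average in the limit (2).

Several questions remain open. The results concern the lattice equation, and they bound the exponents without determining them. The frozen gas $D_T=0$ is not covered. For $\tau=0$ our proof excludes overshoot at all times, but does not show that $n_c$ is reached. We also do not expect the entry time in Eq. (8) to be optimal.

## METHODS

**A. Quoted results**

Equation (3) is the system of interacting Feller diffusions with logistic growth. For a finite set $B$, let $Y^B$ be its solution with $Y=0$ imposed outside $B$. We use the following facts.

1. Equation (3) has a unique strong solution, and $Y^B\uparrow Y$ as $B\uparrow\mathbb Z^d$ (Ref. [12], Proposition 2.1 and its proof).
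2. Solutions driven by the same noise are ordered when their initial data and drifts are ordered (Ref. [12], Lemma 3.3). The Yamada–Watanabe proof given there applies equally in finite volume and up to a stopping time.
3. The process is self-dual: $\mathbb E^{y'}e^{-4\kappa\,Y(t)\cdot y}=\mathbb E^{y}e^{-4\kappa\,y'\cdot Y(t)}$, where superscripts denote initial states (Ref. [12], Theorem 3).
4. For large $\nu$ and homogeneous initial data, $Y_o(t)$ does not converge to zero in law (Ref. [13]; see also Ref. [12]).

Equation (1) is finite-dimensional, its drift is non-negative at $\rho_x=0$, and $n$ is bounded above on bounded time intervals. It therefore has global solutions with $\rho\ge0$ and finite moments. Our estimates hold for any such solution.

**B. Origin of the method**

The balance between drive and dissipation behind Eq. (5) is familiar from mean-field theory [14]. We justify it with a corrector function, as in stochastic averaging [15]. The usual mixing assumptions are unavailable at a critical point, so we construct the corrector from self-duality and use it only through one-sided inequalities.

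Theorem 1 is a supporting result of a type known for the contact process [16]. Its proof adapts Swart's idea of exponentiating a function obtained from duality [17], together with a finite-size criterion in the spirit of Ref. [18]. A related comparison between parameters appears in Ref. [19]. The strict inequality $n_c>1/\kappa$ goes back to Ref. [12].

## Supplementary Information

### Construction of the corrector

Fix $\nu$, put $a=\kappa\nu-1$, and let $G_\nu$ be the generator of Eq. (3). Take a cube $B=B_\ell=\{-\ell,\dots,\ell\}^d$ and start $Y^B$ from a seed $\theta>0$ at $o$. On configurations $y\neq0$ define the occupation measure

$$
\mu(dy)=\frac1\theta\int_0^\infty\mathbb P\big(Y^B(t)\in dy\big)\,dt .
$$

Set

$$
q_x=\int y_x\,d\mu,\qquad \chi_B=\sum_xq_x,\qquad j_x=D\sum_{x'\sim x}q_{x'}\ \ (x\notin B),\qquad \phi_B=\sum_{x\notin B}j_x .
$$

Thus $\phi_B$ is the mean mass leaving $B$ per unit seed. By monotone convergence, $\chi(\nu)=\sup_{B,\theta}\chi_B$.

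*Finiteness* — The total mass $p=|Y^B|$ has drift at most $ap-cp^2$, where $c=2\kappa/|B|$, and variance rate $p$. The positive bounded function

$$
v(p)=2\int_0^\infty e^{2ar-cr^2-2cpr}\,dr
$$

solves $v'/2+(a-cp)v=-1$. Hence $\int_0^{|Y^B(t)|}v\,dp+\int_0^t|Y^B|\,dt'$ is a non-negative supermartingale, and $\chi_B<\infty$.

In particular, $\mathbb E|Y^B(t)|\to0$ along a sequence of times. The mass balance along this sequence gives

$$
\phi_B+2\kappa\int\sum_xy_x^2\,d\mu=1+a\chi_B .\tag{S1}
$$

*The corrector* — Define

$$
f(\rho)=\int H(\rho,y)\,\mu(dy),\qquad H(\rho,y)=\frac{1-e^{-4\kappa\,\rho\cdot y}}{4\kappa}.
$$

It depends only on $\rho$ inside $B$, vanishes at $\rho=0$, and is $C^2$ by Eq. (S1).

**Lemma 1.** *One has $0\le\partial_xf\le q_x$, and*

$$
\sum_x\partial_xf\ge\chi_B-\sum_x\omega_x\rho_x,\qquad \omega_x\ge0,\qquad \sum_x\omega_x\le2|B|(1+a^+\chi_B),\tag{S2}
$$

$$
-\rho_o\le G_\nu f\le-\rho_o+2\kappa\theta\rho_o^2+\sum_{x\notin B}j_x\rho_x .\tag{S3}
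$$

*Proof.* We have $\partial_xf=\int y_xe^{-4\kappa\rho\cdot y}d\mu$, which gives the first claim. The bound $e^{-p}\ge1-p$ gives Eq. (S2) with $\omega_x=4\kappa\int|y|y_x\,d\mu$. The sum of the $\omega_x$ is bounded using $|y|^2\le|B|\sum y_x^2$ and Eq. (S1).

Acting on the variable $\rho$,

$$
G_\nu H=e^{-4\kappa\rho\cdot y}\sum_x\big[D\rho_x\nabla^2y_x+a\rho_xy_x-2\kappa\rho_x^2y_x-2\kappa\rho_xy_x^2\big].
$$

The terms with $x\in B$ are exactly the generator of $Y^B$ acting on the variable $y$. By Dynkin's formula their $\mu$-integral is $-H(\rho,\theta\delta_o)/\theta$, which lies between $-\rho_o$ and $-\rho_o+2\kappa\theta\rho_o^2$.

For $x\notin B$ only $D\rho_x\sum_{x'\sim x}y_{x'}$ remains in the bracket. Its contribution lies between $0$ and $j_x\rho_x$. ∎

### Proof of Theorem 1

For $y$ of finite mass, let $h(y)=\sum_xf(y_{x+\cdot})$ be the sum of all translates of $f$. Lemma 1 gives $0\le\partial_xh\le\chi_B$, $0\le h\le\chi_B|y|$ and

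$$
-|y|\le G_\nu h\le-(1-\phi_B)|y|+2\kappa\theta\sum_xy_x^2 .\tag{S4}
$$

The bound $1-e^{-p}\ge p-p^2/2$ and Eq. (S1) give

$$
h(u\delta_o)\ge\chi_Bu-(1+a^+\chi_B)u^2.\tag{S5}
$$

Now run Eq. (3) from the seed $u$ at a density $\nu'\ge\nu$. Put $a'=\kappa\nu'-1$, $\delta=\kappa(\nu'-\nu)$ and $S_t=\int_0^t|Y|\,dt'$. Then

$$
G_{\nu'}h=G_\nu h+\delta\sum_xy_x\partial_xh .
$$

The mass balance gives $\mathbb ES_t<\infty$ and $2\kappa\,\mathbb E\int_0^t\sum_xY_x^2\,dt'\le u+a'^+\mathbb ES_t$. These bounds justify summing Itô's formula over the translates of $f$.

*Susceptibility* — Since $\mathbb Eh(Y(t))\ge0$, the upper bound in Eq. (S4) yields

$$
\big(1-\phi_B-\delta\chi_B-\theta a'^+\big)\,\mathbb ES_t\le(\chi_B+\theta)\,u .\tag{S6}
$$

Suppose $\chi(\nu)<\infty$. At fixed $\theta$, the $q_x$ are dominated by their summable infinite-volume values, so $\phi_{B_\ell}\to0$ as $\ell\to\infty$. Use $\chi_B\le\chi(\nu)$ in Eq. (S6), and let $\ell\to\infty$, $\theta\to0$ and $t\to\infty$. This gives

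$$
1/\chi(\nu')\ge1/\chi(\nu)-\delta .
$$

By comparison $\chi$ is non-decreasing, so $1/\chi$ is $\kappa$-Lipschitz. It therefore vanishes exactly on $[n_c,\infty)$.

At $\nu=1/\kappa$, Eq. (S1) gives $\phi_B<1$. Equation (S6) with $\delta=0$ then gives $\chi(1/\kappa)<\infty$, and so $n_c>1/\kappa$.

If $\chi(\nu)<\infty$, then $\mathbb E|Y(t)|$ is integrable and has bounded exponential growth rate, so it tends to zero. By self-duality the process started from a constant then dies out locally. This fails for large $\nu$ (Methods A), so $n_c<\infty$. Part (a) follows.

*A finite-size bound* — Take $\nu=\nu'=n_c$ and $\theta=\theta_0=1/(2a_c)$. Since $\chi(n_c)=\infty$, Eq. (S6) forces $\phi_{B_r}\ge1/2$ for every $r\ge0$. Now $\phi_{B_r}$ is at most $2dD$ times the sum of $q_x$ over the outermost shell of $B_r$, and $q_x$ increases with the cube. Summing over $r\le\ell$ gives

$$
\chi_{B_\ell}\ge\frac{\ell+1}{4dD}\qquad(\nu=n_c,\ \theta=\theta_0).\tag{S7}
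$$

*Avalanche size* — We prove Eq. (4) at the density $\nu'$, whose gap we denote by $m$. The case $\psi=0$ is trivial. Otherwise set $\delta=\psi/2$ and build $h$ at $\nu=\nu'-\delta/\kappa$. Then $m+\delta\ge0$, so that $\nu\le n_c$, $a^+\le a_c$ and $1/\chi(\nu)\le m+\delta$. Also $\lambda=2\delta(m+\delta)$.

Let $U_t=h(Y(t))+S_t$. By Eq. (S4) its drift is at least $\delta\sum_xY_x\partial_xh$. Its variance rate is

$$
\sum_xY_x(\partial_xh)^2\le\chi_B\sum_xY_x\partial_xh .
$$

Hence $\exp(-2\delta U_t/\chi_B)$ is a bounded supermartingale, and it converges almost surely. On $\{S<\infty\}$ we have $\liminf|Y(t)|=0$, so its limit there is $\exp(-2\delta S/\chi_B)$. With Eq. (S5),

$$
\mathbb E\big[e^{-2\delta S/\chi_B};\,S<\infty\big]\le\exp\big\{-2\delta u\,[1-u(a_c+1/\chi_B)]\big\}.
$$

Choose $B$ and $\theta$ so that $\chi_B\uparrow\chi(\nu)$. The inequality $1/\chi(\nu)\le m+\delta$ then gives Eq. (4). ∎

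### Energy estimate and activity balance

We return to Eq. (1) on the time interval $b\tau t\le\sigma$, assuming $\tau\le1$ and $b\le D_T\le D$. Constants $C$ may depend on $d,D,\kappa,R,M,\sigma$, but never on $b,\tau,D_T,L,B,\theta$. Write $|\nabla n|_x^2=\sum_{i=1}^d(n_{x+e_i}-n_x)^2$.

**Lemma 2.** *One has $n_x\le C$, $\mathbb E\rho_x\le C$ and*

$$
\int\Big[b\langle\rho+\rho^2\rangle+D_T\langle|\nabla n|^2\rangle+\langle(\partial_tn)^2\rangle\Big]dt\le C .\tag{S8}
$$

*Proof.* The maximum principle gives $n_x\le M+R\sigma$. By Jensen's inequality,

$$
\partial_t\mathbb E\rho_x\le D\nabla^2\mathbb E\rho_x+C\,\mathbb E\rho_x-2\kappa(\mathbb E\rho_x)^2+C,
$$

so $\mathbb E\rho_x\le C$. In the following combination the terms containing $\langle n\rho\rangle$ cancel:

$$
\frac{d}{dt}\Big[\frac{\langle n^2\rangle}2+\frac b\kappa\langle\rho\rangle\Big]
=-D_T\langle|\nabla n|^2\rangle-\frac b\kappa(1+2\tau)\langle\rho\rangle-2b\langle\rho^2\rangle+b\tau\Big\langle Rn+\frac{n^+}\kappa\Big\rangle .
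$$

The last term is at most $Cb\tau$, so integration bounds the first two terms of Eq. (S8). The third follows from

$$
\langle(\partial_tn)^2\rangle\le C\big(D_T^2\langle|\nabla n|^2\rangle+b^2\langle\rho^2\rangle+b^2\tau^2\big).\qquad∎
$$

The gradient bound does not deteriorate with the length of the time interval. Put $\varepsilon_1=(b/D_T)^{1/2}$ and $g_x=|n_x-n_o|$. For $x\in B_\ell$, Eq. (S8) gives $\int\langle g_x^2\rangle dt\le C\ell^2/D_T$. The Cauchy–Schwarz inequality then yields

$$
b\int\big\langle g_x(\kappa\rho_x+\tau)\big\rangle\,dt\le C\ell\,\varepsilon_1 .\tag{S9}
$$

Next let $w=w(s,n_o)\in[0,1]$ be a Lipschitz weight. On any interval $[s_1,s_2]\subset[0,\sigma]$ define

$$
A=b\int\langle w\rho_o\rangle\,dt,\qquad Q=\int\langle w\rangle\,ds=b\tau\int\langle w\rangle\,dt .
$$

**Lemma 3.** *Build $f$ at a density $\nu>0$ on $B=B_\ell$, with $L\ge2\ell+3$. Allow $C$ to depend also on $\nu$ and on the Lipschitz constant of $w$.*

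*(a) If $w=0$ whenever $n_o>\nu$, then*

$$
A\le\nu\chi_BQ+C(\theta+\phi_B)+C\chi_B(\ell+1)\varepsilon_1 .
$$

*(b) If $w=0$ whenever $n_o<\nu$, then*

$$
A\ge\nu\chi_BQ-C\chi_B(\ell+1)\varepsilon_1-C\tau|B|(1+\chi_B).
$$

*Proof.* The weight has finite variation in time, so Itô's formula gives

$$
-\langle wG_\nu f\rangle=-\frac d{dt}\langle wf\rangle+\langle\dot wf\rangle+\sum_x\Big\langle w\big[\kappa(n_x-\nu)\rho_x+\tau(n_x^+-2\rho_x)\big]\partial_xf\Big\rangle.\tag{S10}
$$

Multiply by $b$ and integrate over time. We have $0\le f\le\sum_xq_x\rho_x$ and $|\dot w|\le C(|\partial_tn_o|+b\tau)$. By Lemma 2 and Cauchy–Schwarz, the first two terms on the right contribute at most $C\chi_B\sqrt b\le C\chi_B\varepsilon_1$ in absolute value.

(a) By Eqs. (S3) and (S8), the integrated left side is at least $A-C(\theta+\phi_B)$. Where $w\ne0$, we have $n_x-\nu\le g_x$ and $n_x^+\le\nu+g_x$. Since $0\le\partial_xf\le q_x$, the sum in Eq. (S10) is at most

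$$
\tau\nu\chi_B\langle w\rangle+\sum_xq_x\langle g_x(\kappa\rho_x+\tau)\rangle .
$$

Equation (S9) now gives the claim.

(b) By Eq. (S3), the integrated left side is at most $A$. Where $w\neq0$, we have $n_x-\nu\ge-g_x$ and $n_x^+\ge\nu-g_x$. By Eq. (S2), the sum is at least

$$
\tau\nu\chi_B\langle w\rangle-\tau\Big(\nu\sum_x\omega_x+2\chi_B\Big)\langle\rho\rangle-\sum_xq_x\langle g_x(\kappa\rho_x+\tau)\rangle .
$$

Equations (S2), (S8) and (S9) give the claim. ∎

### Proof of Theorem 2

Write $J(\nu)=\nu\chi(\nu)$ and $\Phi(p)=\sqrt{1+(p^+)^2}-1$. The function $\Phi$ is convex, and $\Phi'$ is Lipschitz, takes values in $[0,1]$ and vanishes for $p\le0$. For each $\eta>0$ one has $p^+\le\eta+C_\eta\Phi(p)$. Hence $\langle\Phi(p)\rangle\to0$ implies $\langle p^+\rangle\to0$.

Summation by parts gives $\langle\Phi'(p)\nabla^2p\rangle\le0$ for every field $p$. For any $C^1$ curve $z(s)$, Eq. (1) therefore implies

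$$
\langle\Phi(z-n)\rangle\Big|_{s_1}^{s_2}\le A+\int_{s_1}^{s_2}(z'-R)\langle w\rangle\,ds,\qquad w=\Phi'(z-n_o),\tag{S11}
$$

$$
\langle\Phi(n-z)\rangle\Big|_{s_1}^{s_2}\le-A+\int_{s_1}^{s_2}(R-z')\langle w\rangle\,ds,\qquad w=\Phi'(n_o-z).\tag{S12}
$$

*Lower barrier* — Let $z$ solve $z'=R-J(z)-\eta$ with $z(0)=N_0-\eta$. Since $J$ is increasing, $0\le N-z\le\eta(1+s)$. For small $\eta$, the curve $z$ thus stays in a compact subset of $(0,n_c)$ on $[0,\sigma]$.

By uniform continuity we can divide $[0,\sigma]$ into finitely many intervals, on each of which $z'\le R-J(\nu)$, where $\nu$ is the maximum of $z$ on that interval. Apply Lemma 3(a) with this $\nu$ and use $\chi_B\le\chi(\nu)$. Over any part of the interval, the right side of Eq. (S11) is at most

$$
C(\theta+\phi_B)+C\chi_B(\ell+1)\varepsilon_1 .
$$

Take first the limit (2), then $\ell\to\infty$, and then $\theta\to0$. The bound tends to zero, because $\chi(\nu)<\infty$ implies $\phi_{B_\ell}\to0$.

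Initially $\Phi(z-n)=0$, so $\sup_{s\le\sigma}\langle(z-n)^+\rangle\to0$. Letting $\eta\to0$ proves the uniform statement in part (a).

For $\tau=0$, the same argument applies with a constant barrier $z<N_0$, and Lemmas 2 and 3 hold on the whole time axis. This gives the absence of overshoot stated in the Conclusion.

*Upper barrier* — Let $z$ solve

$$
z'=R-\min\{J(z),1/\eta\}+\eta,
$$

with $z(0)=N_0$ if $N_0<n_c$ and $z(0)=M$ otherwise. Then $z\ge N>0$, and $z(0)\ge n_x(0)$ for all $x$.

Divide $[0,\sigma]$ into finitely many intervals, on each of which $\inf z'>R-J(\nu)$, where $\nu$ is now the minimum of $z$. The value $J(\nu)=\infty$ is allowed. Since $\chi=\sup\chi_B$, we can fix $B$ and $\theta$ with $\nu\chi_B\ge R-\inf z'$. Lemma 3(b) then bounds the right side of Eq. (S12) by a quantity that vanishes in the limit (2). Hence $\langle(n-z)^+\rangle\to0$ on $[0,\sigma]$.

It remains to check that $z(s)\to N(s)$ as $\eta\to0$, for each $s>0$. Wherever the truncation at $1/\eta$ is inactive, $(z-N)'\le\eta$. This settles the case $N_0<n_c$.

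If $N_0=n_c$, choose $\nu_1<n_c$ with $J(\nu_1)\ge2R+2$, and take $\eta\le1/J(\nu_1)$. Then $z'\le-J(\nu_1)/2$ while $z\ge\nu_1$. So $z\le\nu_1$ from the time $s_*=2M/J(\nu_1)$ onwards, and

$$
z(s)-N(s)\le n_c-N(s_*)+\eta s\qquad(s\ge s_*).
$$

Let $\eta\to0$ and then $\nu_1\uparrow n_c$, so that $s_*\to0$. The two barriers together give Eq. (6).

*Entry into the plateau* — Let $R=0$ and $\sigma=1$. We may assume $\varepsilon\le1/5$, since Eq. (7) is otherwise trivial. Choose

$$
z\equiv\nu=n_c,\qquad\theta=\theta_0,\qquad\ell=\lfloor1/(5\varepsilon)\rfloor .
$$

Then $L\ge2\ell+3$, $(\ell+1)\varepsilon_1\le C\varepsilon$ and $\tau|B|\le C\varepsilon$. Equation (S7) gives $1/\chi_B\le C\varepsilon$.

Equation (S12) on $[0,s]$ gives $A\le C$, and Lemma 3(b) then yields $Q\le C\varepsilon$. Since $n\le M$, we have $(n_o-n_c)^+\le Cw$. Moreover $\langle(n-n_c)^+\rangle$ is non-increasing in time, because diffusion and loss both reduce it. Therefore

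$$
s\,\langle(n-n_c)^+\rangle\le CQ\le C\varepsilon,
$$

which is Eq. (7).

In the window (8), $s\to0$ and $\varepsilon/s\to0$. Part (a) and the continuity of $N$ give $\langle(N_0-n)^+\rangle\to0$. The opposite bound follows from Eq. (7) if $N_0=n_c$, and from the maximum principle if $N_0<n_c$. ∎

### Proof of Theorem 3

Let $t$ be the time of the perturbation, and use the perturbed site as origin. Write $N$ for $N(s)$, or for $n_c$ in the window (8). In both cases Theorem 2(a) gives $\mathbb E(N-n_x(t))^+\to0$, uniformly in $x$. The bound $\mathbb E\rho_x\le C$ persists after the perturbation, with $C$ now depending on $u$.

Fix $\ell$, and let $P$ be the probability kernel $e^{D\ell\nabla^2}$. For $0\le t'\le\ell$ one has $e^{D_Tt'\nabla^2}\le e^{2dD\ell}P$ entrywise. Duhamel's formula therefore gives

$$
n_x(t+t')\ge N-e^{2dD\ell}\sum_{x'}P_{xx'}\Big[(N-n_{x'}(t))^++b\int_t^{t+\ell}\rho_{x'}\,dt''\Big].
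$$

The subtracted term does not depend on $t'$, and its expectation vanishes in the limit (2). Hence for any fixed $\nu<N$, with probability tending to one, $n_x\ge\nu+2\tau/\kappa$ throughout $B_\ell\times[t,t+\ell]$.

Until this inequality first fails, the drift of $\rho$ in $B_\ell$ dominates that of $Y^{B_\ell}$ at density $\nu$. Start $Y^{B_\ell}$ from the seed $u$ and drive it with the same noise. By comparison,

$$
S_\ell\ge\int_0^\ell|Y^{B_\ell}|\,dt'
$$

with probability tending to one. As $\ell\to\infty$, the right side increases to the loss-free avalanche size $S$ at density $\nu$. Applying Eq. (4) and letting $\nu\uparrow N$ completes the proof. ∎
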